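\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}[1]{k\llbracket #1\rrbracket}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Hanna Neumann conjecture for pro-$p$ groups]{The Hanna Neumann conjecture for two-dimensional pro-$p$ groups and pro-$p$ limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated pro-$p$ group of cohomological dimension at most two with vanishing second homology gradient. We prove that the inequality
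\begin{equation*}
\sum_{g\in U\backslash G/W}\bar\chi(U\cap gWg^{-1})\leq\bar\chi(U)\bar\chi(W),\qquad \bar\chi=\max\{-\chi,0\},
\end{equation*}
holds for all finitely generated closed subgroups $U,W$ if and only if every finitely generated subgroup of Euler characteristic zero is solvable. We also prove the inequality, and Howson's property, for all pro-$p$ limit groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Howson \cite{How}, two finitely generated subgroups $U,W$ of a free group $G$ have finitely generated intersection. Hanna Neumann \cite{HN} proposed a sharp bound for its rank, and Walter Neumann \cite{WN} proposed that the bound survives summation over all double cosets. In terms of the reduced Euler characteristic $\bar\chi=\max\{-\chi,0\}$, the strengthened conjecture reads
\begin{equation}\label{HN}
\sum_{g\in U\backslash G/W}\bar\chi(U\cap gWg^{-1})\leq\bar\chi(U)\bar\chi(W).
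\end{equation}
It was proved by Friedman \cite{F} and by Mineyev \cite{Min}. The inequality has since been extended to surface groups \cite{AJ}, to limit groups \cite{AJ,BK,FM}, and to graphs of free groups with cyclic edge groups that are hyperbolic relative to virtually abelian subgroups \cite{FM}.

The pro-$p$ side of the story is shorter. Let us say that a pro-$p$ group $G$ \emph{satisfies the Hanna Neumann conjecture} if its finitely generated closed subgroups have finite total mod $p$ homology, and if for any two such subgroups $U,W$ the groups $U\cap gWg^{-1}$ are finitely generated and \eqref{HN} holds. Jaikin-Zapirain \cite{J} proved this for free pro-$p$ groups, and Jaikin-Zapirain and Shusterman \cite{JS} for Demushkin groups. As far as we know, the inequality has not been established beyond these two cases. Howson's property alone is due to Lubotzky \cite{Lub} for free pro-$p$ groups, and to Shusterman and Zalesskii \cite{ShZ} for Demushkin groups and their free products.

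In this work we consider all pro-$p$ groups of dimension two for which
\begin{equation*}
\beta_2(G)=\inf_{H\leq_o G}\frac{\dim_{\F_p}H_2(H,\F_p)}{[G:H]}
\end{equation*}
vanishes. Among them are the infinite Demushkin groups, the torsion-free virtually free-by-$\Z_p$ groups, the graphs of free pro-$p$ groups with procyclic edge groups, and many one-relator groups (see Section \ref{Examples}). We determine exactly which of these groups satisfy the conjecture.

\begin{theorem}\label{Main}
Let $G$ be a finitely generated pro-$p$ group of cohomological dimension at most two with $\beta_2(G)=0$. Then the finitely generated subgroups of $G$ are finitely presented, and the following are equivalent.
\begin{enumerate}
\item $G$ satisfies the Hanna Neumann conjecture.
\item Every finitely generated subgroup $V\leq G$ with $\chi(V)=0$ is solvable.
\end{enumerate}
If these conditions hold and $G$ has no subgroup of the form $\Z_p\rtimes\Z_p$, then
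\begin{equation*}
S=\{g\in U\backslash G/W \mid U\cap gWg^{-1}\neq1\}
\end{equation*}
is finite for all finitely generated $U,W\leq G$.
\end{theorem}

A nonsolvable Demushkin group is a one-relator group whose cup product is nondegenerate of rank at least three. It turns out that nondegeneracy plays no role.

\begin{cor}\label{OneRel}
Let $G$ be a finitely generated one-relator pro-$p$ group for which the bilinear form $H^1(G,\F_p)\times H^1(G,\F_p)\to H^2(G,\F_p)\cong\F_p$ has rank at least three. Then $G$ satisfies the Hanna Neumann conjecture, and the sets $S$ are finite.
\end{cor}

This contains \cite[Theorem 1.1]{JS}, because a nontrivial subgroup $V$ of infinite index in a Demushkin group is free, so that $\bar\chi(V)=d(V)-1$.

The method also reaches groups of higher dimension. Kochloukova and Zalesskii \cite{KZ} defined pro-$p$ limit groups as the finitely generated subgroups of iterated centralizer extensions of free pro-$p$ groups, and asked in \cite[Section 9]{KZ} whether they have Howson's property. A result on intersections in such amalgams, under additional assumptions, is \cite[Theorem 6.3]{CZ}. We answer the question in full.

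\begin{theorem}\label{Limit}
Every pro-$p$ limit group satisfies the Hanna Neumann conjecture. In particular, it has Howson's property.
\end{theorem}

The product of $\Z_p$ with a free pro-$p$ group of rank two satisfies the hypotheses of Theorem \ref{Main} but neither of its two conditions. As noted in \cite{JS}, the set $S$ can be infinite in $\Z_p\rtimes\Z_p$. We do not know whether the hypothesis $\beta_2(G)=0$ can be removed from Theorem \ref{Main} once finite presentability of subgroups is added to (2). For discrete virtually RFRS groups of dimension two, the analogous hypothesis is equivalent to coherence \cite{FLS}.

The outline of the proof comes from \cite{J,JS}. One finds an open submodule of $\F_p\llbracket G/U\rrbracket$ on which an $L^2$-type invariant vanishes (compare the $L^2$-Hall property of \cite{AJ}), and deduces that the invariant is submultiplicative. In \cite{JS} this rests on the Atiyah conjecture and on the fact that open subgroups have a single relation. We have neither at our disposal.

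We replace the first by an invariant that is an integer by definition, in the spirit of Friedman's maximum excess \cite{F}. We replace the second by a bound on relative second homology. The only obstruction to this bound is a module of Euler characteristic zero with nonvanishing second homology. The key step is to show that a minimal such module is a coalgebra whose dual satisfies $a^p=a$. It is therefore a permutation module, and its stabilizers have Euler characteristic zero. This is akin to the $L^2$-subgroup rigidity of free groups \cite{J2}, though the argument is different. Howson's property is an output of the proof and is not needed as an input.

As a by-product we obtain the following. It is a pro-$p$ counterpart of the coherence results in \cite{JL}. For virtually free-by-$\Z_p$ groups, a stronger statement is proved in \cite{JSo}.

\begin{theorem}\label{Ring}
Let $G$ be a finitely generated pro-$p$ group of cohomological dimension at most two with $\beta_2(G)=0$. Then $\F_p\llbracket G\rrbracket$ is coherent and embeds in a division ring.
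\end{theorem}

\section{Preliminaries}

\subsection{Homology}
Fix a prime $p$ and put $k=\F_p$. Subgroups and submodules are closed, homomorphisms are continuous, and generation is topological. Throughout, $G$ is a finitely generated pro-$p$ group, $\Lambda=\kk{G}$, and $I$ is the augmentation ideal. A module is a second countable profinite left $\Lambda$-module, and $M\otimes N$ is the completed tensor product over $k$ with the diagonal action. We write $h_i(M)=h_i(G,M)=\dim_kH_i(G,M)$.

We use the following standard facts, for which see \cite{RZ}.
\begin{itemize}
\item Homology commutes with inverse limits. Hence a finite subspace of $H_i(G,M)$ injects into $H_i(G,L)$ for some finite quotient $L$ of $M$.
\item A homomorphism is surjective if it is so on $H_0$ (Nakayama's lemma). A map of free modules that is injective on $H_0$ is a split injection.
\item Projective modules are free, that is, products of copies of $\Lambda$. A module $M$ is free if and only if $h_1(M)=0$, and finitely presented if and only if $h_0(M)$ and $h_1(M)$ are finite.
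\item Every $M$ has a minimal free cover, which induces an isomorphism on $H_0$. We denote its kernel by $\Omega_GM$.
\item Induction is exact, satisfies Shapiro's lemma, and $\Ind_U^GM\cong\kk{G/U}\otimes M$ for a $G$-module $M$.
\item For finite $L$, the module $M\otimes L$ has a filtration with $\dim L$ factors, all isomorphic to $M$.
\end{itemize}
If $X$ is a finite disjoint union of coset spaces of $G$ and $U\leq G$, then by \cite[Section 2.1]{JS}
\begin{equation}\label{Orbits}
h_1(U,\kk{X})=\sum_{x\in U\backslash X}d(U_x),
\end{equation}
where $U_x$ is the stabilizer of $x$ and $d$ is the minimal number of generators.

\subsection{Gradients}
When $h_i(M)$ is finite, set
\begin{equation*}
\beta_i(M)=\beta_i^G(M)=\inf_{H\leq_oG}\frac{h_i(H,M)}{[G:H]}.
\end{equation*}
The ratio does not increase as $H$ shrinks \cite[Lemma 4.2]{JS}. So the infimum is a limit, and the inequalities given by long exact sequences pass to the $\beta_i$. We have $\beta_i^G(\Ind_U^GM)=\beta_i^U(M)$. This is \cite[Proposition 4.4]{JS} for $i=1$, and the proof is the same for all $i$.

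We say that $M$ has type $FP$ if $\sum_ih_i(M)<\infty$, and then put $\chi(M)=\sum_i(-1)^ih_i(M)$. This number is additive in exact sequences. Restriction to an open subgroup multiplies it by the index, so $\chi(M)=\sum_i(-1)^i\beta_i(M)$. For a subgroup $V$ we have $\chi(V)=\chi(\kk{G/V})$.

A module is \emph{torsion} if it is finitely generated and $\beta_0$ vanishes on it. Torsion modules are closed under quotients and extensions, and $\kk{G/V}$ is torsion whenever $V$ is infinite. A module is \emph{torsion-free} if it has no nonzero torsion submodule.

\begin{lem}\label{TF}
The module $\Lambda$ is torsion-free. If $T$ is torsion and $Y$ is torsion-free, then $\Hom(T,Y\otimes N)=0$ for every module $N$.
\end{lem}

\begin{proof}
A nonzero finitely generated left ideal $J$ has nonzero image in some $k[G/H]$. So $\beta_0(\Lambda/J)<1$, and $\beta_0(J)\geq1-\beta_0(\Lambda/J)>0$. For the second claim, $Y\otimes N$ is an inverse limit of modules filtered by copies of $Y$.
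\end{proof}

Suppose that a module $A$ has a resolution
\begin{equation}\label{Res}
0\to\Lambda^r\to\Lambda^s\to A\to0 .
\end{equation}
After converting it to right modules by $g\mapsto g^{-1}$, the first map is left multiplication by an $s\times r$ matrix $\alpha$. Let $A^\dagger$ be the quotient of the left module $\Lambda^r$ by the rows of $\alpha$.

\begin{lem}\label{Dagger}
For every module $M$ we have $H_1(G,A\otimes M)=\Hom(A^\dagger,M)$ and $H_i(G,A\otimes M)=0$ for $i\geq2$. Moreover $\beta_0(A^\dagger)=\beta_1(A)$.
\end{lem}

\begin{proof}
The homology is that of the complex $\alpha\colon M^r\to M^s$. Taking $M=k[G/H]$ gives $h_1(H,A)=h_0(H,A^\dagger)$.
\end{proof}

\subsection{Analytic groups}
Let $P$ be a torsion-free $p$-adic analytic pro-$p$ group, possibly trivial. Then $\kk{P}$ is a Noetherian domain of finite global dimension \cite{AB}. For a finitely generated $P$-module $N$, the gradient $\beta_0^P(N)$ equals the rank $\rk N$, that is, the dimension over the division ring of fractions \cite[Theorem 2.1]{BLLS}. Since rank is additive, it follows that $\beta_i^P(N)=0$ for $i\geq1$ and that $\chi(N)=\rk N$.

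\begin{lem}\label{Noeth}
Let $N$ be a $P$-module.
\begin{enumerate}
\item If $h_1(P,N)<\infty$, then $N$ is the direct sum of a finitely generated module and a free module.
\item Suppose $N\subseteq\varprojlim N_j$, where each $N_j$ is a finitely generated submodule of a free module. If the images of $N$ in the $N_j$ have bounded rank, then $N$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $N=F/K$ with $F=\prod_i\kk{P}$ and $K$ generated by $m$ elements. Their $i$th coordinates form a column $v_i\in\kk{P}^m$. By Noetherianity there is a $t$ such that $v_i=\sum_{l\leq t}v_lc_{li}$ for all $i>t$, with $c_{li}\in\kk{P}$. The automorphism of $F$ that replaces $x_i$ by $x_i-\sum_{l\leq t}x_lc_{li}$ for $i>t$ moves $K$ into the first $t$ coordinates.

(2) The images form a surjective inverse system, and their nonzero submodules have positive rank. Once the rank has stabilized, the transition maps are isomorphisms.
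\end{proof}

\subsection{Pairs}
For a nonempty finite family $\cP$ of subgroups of $G$, put $X=\bigsqcup_{P\in\cP}G/P$, and let $\Delta$ be the kernel of the augmentation $\kk{X}\to k$. Every module $M$ gives an exact sequence
\begin{equation}\label{Rel}
0\to\Delta\otimes M\to\bigoplus_{P\in\cP}\Ind_P^GM\to M\to0 .
\end{equation}

\begin{defi}
The pair $(G,\cP)$ is \emph{thin} if the members of $\cP$ are torsion-free analytic, $\Delta$ has a resolution as in \eqref{Res}, and $\beta_1(\Delta)=0$. For a thin pair we put
\begin{equation*}
E=\Delta^\dagger,\qquad Z(M)=H_1(G,\Delta\otimes M)=\Hom(E,M).
\end{equation*}
\end{defi}

Thus $Z$ is the second homology of $G$ relative to $\cP$. It is left exact, and $Z(M)=0$ if and only if $\Delta\otimes M$ is free. The module $E$ is torsion, so $Z$ vanishes on torsion-free modules. By \eqref{Rel} we have $H_i(G,M)=\bigoplus_PH_i(P,M)$ for $i\geq3$, and an exact sequence
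\begin{equation}\label{LES}
\begin{split}
0\to\bigoplus_PH_2(P,M)&\to H_2(G,M)\to Z(M)\\
&\to\bigoplus_PH_1(P,M)\to H_1(G,M).
\end{split}
\end{equation}

\begin{lem}\label{Syz}
If $(G,\cP)$ is thin and $Z(M)=0$, then $\Omega_GM$ is the direct sum of $\bigoplus_P\Ind_P^G\Omega_PM$ and a free module.
\end{lem}

\begin{proof}
Let $F_P\to M$ be the minimal free cover over $P$. Put $F=\bigoplus_P\Ind_P^GF_P$ and $B=\bigoplus_P\Ind_P^G\Omega_PM\subseteq IF$. The kernel $K$ of $F\to M$ contains $B$, with free quotient $\Delta\otimes M$. So $K=B\oplus F_1$ with $F_1$ free.

Splitting off a minimal cover over $G$ gives a projection $\pi\colon F\to F_2$ onto a free module such that $\pi(K)=F_2$ and $K\cap\ker\pi\cong\Omega_GM$. Since $\pi(B)\subseteq IF_2$, the restriction $\pi|_{F_1}$ is surjective, hence split. Therefore $K\cap\ker\pi\cong B\oplus\ker(\pi|_{F_1})$.
\end{proof}

\section{Integrality}

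In this section we construct an integer-valued substitute for $\beta_1$.

\begin{defi}
The group $G$ is \emph{tame} if every finitely presented module $M$ has type $FP$ and satisfies $\beta_i(M)=0$ for $i\geq2$.
\end{defi}

Let $G$ be tame. It has finite cohomological dimension, so it is torsion-free. If $A$ is a finitely generated submodule of a finitely presented module $M$, the sequence $H_2(G,M/A)\to H_1(G,A)\to H_1(G,M)$ shows that $A$ is finitely presented, and likewise that
\begin{equation*}
\beta_1(A)\leq\beta_1(M).
\end{equation*}
So $\Lambda$ is coherent, and finitely presented modules are closed under kernels, images and cokernels. On them we have $\chi=\beta_0-\beta_1$.

A finitely presented module $Q$ is \emph{acyclic} if $\beta_0(Q)=\beta_1(Q)=0$. A finitely generated submodule $A$ of an acyclic module $Q$ has $\chi(A)=\beta_0(A)$. Thus $A$ is torsion if and only if it is acyclic, if and only if $Q/A$ is acyclic.

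\begin{defi}
The \emph{defect} of a finitely presented module $M$ is
\begin{equation*}
b(M)=\max\{-\chi(A)\mid A\subseteq M\text{ finitely generated}\}.
\end{equation*}
We call $M$ \emph{nonnegative} if it is finitely presented and $b(M)=0$.
\end{defi}

The maximum exists because $-\chi(A)\leq\beta_1(A)\leq\beta_1(M)$. So $0\leq b(M)\leq\beta_1(M)$, and
\begin{equation}\label{TorDef}
b(M)=\beta_1(M)=-\chi(M)\quad\text{if $M$ is torsion.}
\end{equation}

\begin{lem}\label{Sub}
Let $M$ be finitely presented and $A\subseteq M$ finitely generated. Then $b(A)\leq b(M)\leq b(A)+b(M/A)$, and the second inequality is an equality if $A$ is a direct summand. If $-\chi(A)=b(M)$, then $M/A$ is nonnegative.
\end{lem}

\begin{proof}
All the claims follow from $\chi(B)=\chi(B\cap A)+\chi((B+A)/A)$, applied to finitely generated $B\subseteq M$.
\end{proof}

\begin{prop}\label{Division}
If $G$ is tame, then $\Lambda$ embeds in a division ring $D$ such that the functor $\tau=\Tor_1^\Lambda(D,-)$ is left exact on finitely presented modules and $\dim_D\tau(M)=b(M)$.
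\end{prop}

\begin{proof}
Put $\rho(M)=\chi(M)+b(M)$. This nonnegative integer is the maximum of $\chi$ over the finitely presented quotients of $M$. We have $\rho(\Lambda)=1$. By Lemma \ref{Sub}, $\rho$ is additive on direct sums, and
\begin{equation*}
\rho(M_3)\leq\rho(M_2)\leq\rho(M_1)+\rho(M_3)
\end{equation*}
for every exact sequence $M_1\to M_2\to M_3\to0$. By a theorem of Malcolmson \cite{Mal} (see also \cite[Chapter 7]{Sch}), an integer-valued function with these properties has the form $\rho(M)=\dim_DD\otimes_\Lambda M$ for a homomorphism from $\Lambda$ to a division ring $D$. This homomorphism is injective, as $\rho(\Lambda/\Lambda a)\leq\beta_0(\Lambda/\Lambda a)<1$ for $a\neq0$.

Write $M=\Lambda^n/K$. Then $b(K)\leq b(\Lambda^n)=0$, so
\begin{equation*}
\dim_D\tau(M)=\rho(K)-n+\rho(M)=b(M).
\end{equation*}
In particular $\Tor_2^\Lambda(D,M)=\tau(K)=0$, which gives left exactness.
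\end{proof}

Consequently, for a map $f\colon B\to M$ of finitely presented modules,
\begin{equation}\label{Rank}
\operatorname{rank}\tau(f)=b(B)-b(\ker f).
\end{equation}

\section{Admissible pairs}

We now isolate the property from which the conjecture will be deduced in Sections \ref{Van} and \ref{Subm}, and give a criterion for it.

\begin{defi}
A thin pair $(G,\cP)$ is \emph{admissible} if there is a constant $c$ such that $\dim Z(M)\leq c\,\beta_1(M)$ for every finitely presented module $M$.
\end{defi}

\begin{prop}\label{AdmTame}
Let $(G,\cP)$ be admissible and let $M$ be finitely presented.
\begin{enumerate}
\item $M$ has an open submodule $M'$ with $Z(M')=0$.
\item $\bigoplus_P\Ind_P^GM=B\oplus F$, where $F$ is free and $B$ has type $FP$ with $\beta_i(B)=0$ for $i\geq1$.
\item $G$ is tame.
\item If $M$ is nonnegative, then $Z(M)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The finite space $Z(M)$ injects into some $Z(M/M')$ with $M'$ open, which gives (1). By \eqref{LES} each $H_1(P,M)$ is finite, so (2) follows from Lemma \ref{Noeth}(1).

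Now \eqref{Rel} shows that $M$ has type $FP$, that $\beta_i(M)=0$ for $i\geq3$, and that $\beta_2(M)\leq\beta_1(\Delta\otimes M)$. The last number is zero, because $\Delta\otimes M'$ is free and $\Delta\otimes(M/M')$ is filtered by copies of $\Delta$. This proves (3).

For (4), the image $Q$ of a map $E\to M$ is torsion and nonnegative. By \eqref{TorDef} we have $\beta_1(Q)=0$, so $Z(Q)=0$, and hence $Q=0$.
\end{proof}

\begin{lem}\label{Tri}
Let $(G,\cP)$ be thin with $G$ tame, and suppose that $Z$ vanishes on acyclic modules. Let $L$ be a finite module, let $V$ be a subspace of $\Hom(E,L)$, and let $f\colon E\otimes V\to L$ be the evaluation map. Then
\begin{equation*}
\dim V\leq h_0(E)\cdot\operatorname{rank}\tau(f).
\end{equation*}
\end{lem}

\begin{proof}
First, $\tau(z)\neq0$ for every nonzero $z\colon E\to k$. Otherwise $b(\ker z)=b(E)=-\chi(E)$ by \eqref{Rank} and \eqref{TorDef}. Then some finitely generated $A\subseteq\ker z$ has $\chi(A)=\chi(E)$, and $E/A$ is an acyclic module with $Z(E/A)\neq0$.

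Now induct on $\dim L$. Choose a submodule $L'$ of codimension one, put $V'=V\cap\Hom(E,L')$, and let $f'$ be the restriction of $f$ to $E\otimes V'$. Then $V/V'$ embeds in $\Hom(E,k)$, which has dimension $h_0(E)$. The image of $\tau(f')$ lies in $\tau(L')$. If $V'\neq V$, then by the first paragraph the image of $\tau(f)$ does not, so $\tau(f)$ has larger rank than $\tau(f')$.
\end{proof}

\begin{cor}\label{Crit}
A thin pair $(G,\cP)$ with $G$ tame is admissible provided that $E$ has no nonzero acyclic quotient.
\end{cor}

\begin{proof}
The image of $E$ in an acyclic module is acyclic, so Lemma \ref{Tri} applies. Let $M$ be finitely presented and $V\subseteq Z(M)$ a finite subspace. Choose a finite quotient $L$ of $M$ such that $V$ injects into $Z(L)$. The evaluation map to $L$ factors through $M$, so $\dim V\leq h_0(E)\,b(M)\leq h_0(E)\,\beta_1(M)$.
\end{proof}

\section{Permutation modules}

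To apply Corollary \ref{Crit} we must produce subgroups out of acyclic modules. Throughout this section $G$ is tame and belongs to some thin pair $(G,\cP)$.

\begin{prop}\label{MaxTor}
Every finitely presented module $M$ has a torsion submodule $A$ such that $M/A$ is torsion-free.
\end{prop}

\begin{proof}
Write $M=\Lambda^n/K_0$. Consider the submodules $K_0\subseteq K\subseteq\Lambda^n$ such that
\begin{equation}\label{Close}
\beta_0(Y/\phi K)=\beta_0(Y/\phi K_0)
\end{equation}
for every homomorphism $\phi$ from $K$ to a finitely generated module $Y$. If $K$ is the closure of the union of a chain $(K_i)$, then $h_0(H,Y/\phi K)=\min_ih_0(H,Y/\phi K_i)$ for each open $H$. So \eqref{Close} passes to closures of chains, and by Zorn's lemma there is a maximal $K$. Property \eqref{Close} also passes from $K$ to $K'\supseteq K$ when $K'/K$ is torsion. Hence $N=\Lambda^n/K$ is torsion-free, and $Z(N)=0$.

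By Lemma \ref{Syz} we have $K\cong F\oplus\bigoplus_P\Ind_P^G\Omega_PN$ with $F$ free. If $\phi\colon K\to Y$ is onto and $Y$ is finitely generated, then $Y/\phi K_0$ is torsion by \eqref{Close}, so $\beta_0(Y)\leq h_0(K_0)$. It follows that $F$ has finite rank, and that the finitely generated quotients of $\Omega_PN$ have bounded rank. As $\Omega_PN$ lies in a product of copies of $\kk{P}$, it is finitely generated by Lemma \ref{Noeth}(2). So $K$ is finitely generated, and \eqref{Close} with $Y=K$ shows that $A=K/K_0$ is torsion.
\end{proof}

Let $Q$ be an acyclic module with a surjection $\eps\colon Q\to k$, and put $Q^0=\ker\eps$. We call $Q$ \emph{reduced} if $Q^0$ is torsion-free. By Proposition \ref{MaxTor}, we can always divide $Q$ by a torsion submodule of $Q^0$ to get a reduced module, the \emph{reduction} of $Q$.

If $Q$ is reduced, the kernel of $\eps^{\otimes n}\colon Q^{\otimes n}\to k$ is filtered by the modules $Q^0\otimes Q^{\otimes j}$ with $j<n$. So for a torsion module $T$, Lemma \ref{TF} shows that
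\begin{equation}\label{Unique}
\Hom(T,Q^{\otimes n})\to\Hom(T,k),\quad f\mapsto\eps^{\otimes n}f,\quad\text{is injective.}
\end{equation}

\begin{prop}\label{Coalg}
Let $Q$ be reduced, and suppose that there is a homomorphism $\delta\colon Q\to Q\otimes Q$ with $(\eps\otimes\eps)\delta=\eps$. Then $Q=\kk{Y}$, where
\begin{equation*}
Y=\{y\in Q\mid\delta(y)=y\otimes y,\ \eps(y)=1\}.
\end{equation*}
The set $Y$ has finitely many orbits, and its stabilizers are finitely generated with Euler characteristic zero.
\end{prop}

\begin{proof}
By \eqref{Unique} with $T=Q$, the map $\delta$ is coassociative and cocommutative, with counit $\eps$. So the Pontryagin dual $R$ of $Q$ is a commutative $k$-algebra with unit $\eps$, on which $G$ acts by automorphisms. The Frobenius map of $R$ is $k$-linear, commutes with $G$, and fixes the unit. Its dual is an endomorphism of $Q$ preserving $\eps$, hence is the identity by \eqref{Unique}.

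Thus $a^p=a$ for all $a\in R$. By Stone duality, $R$ is the algebra of continuous $k$-valued functions on its space of characters, which is $Y$. So $Q=\kk{Y}$. As $H_0(G,Q)$ is finite, there are finitely many orbits. Each gives a direct summand $\kk{G/V}$ of $Q$, which is finitely presented and acyclic.
\end{proof}

\begin{cor}\label{Closure}
Let $Y_0$ be a nonempty finite union of spaces $G/V$, where each $V$ is finitely generated with $\chi(V)=0$. Then the reduction of $\kk{Y_0}$, with respect to its augmentation, is $\kk{Y}$ for a quotient $Y$ of $Y_0$. The stabilizers in $Y$ are again finitely generated with Euler characteristic zero.
\end{cor}

\begin{proof}
The groups $V$ are infinite, so $\kk{Y_0}$ is acyclic. Let $Q=\kk{Y_0}/A$ be its reduction. The diagonal of $Y_0$ induces a map $\kk{Y_0}\to Q\otimes Q$, which kills $A$ by \eqref{Unique}. This defines $\delta$. The image of $Y_0$ lies in the set $Y$ of Proposition \ref{Coalg} and spans $Q$ topologically, so it equals $Y$.
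\end{proof}

\section{Groups of dimension two}

In Sections \ref{Tameness} and \ref{Toral}, $G$ has cohomological dimension at most two and $\beta_2(G)=0$. Our goal is to find an admissible family of subgroups.

\subsection{Tameness}\label{Tameness}
Some open subgroup $H$ has $h_2(H,k)<\infty$, and $H_2(G,k)$ embeds in $H_2(G,k[G/H])$. So $G$ is finitely presented, and $(G,\{1\})$ is a thin pair with $\Delta=I$ and $Z(M)=H_2(G,M)$. In particular, $H_2(G,M)=\Hom(I^\dagger,M)$, where $I^\dagger$ is torsion.

\begin{prop}\label{Tame2}
The group $G$ is tame.
\end{prop}

\begin{proof}
Let $M$ be finitely presented, and let $V\subseteq H_2(G,M)$ be a subspace of finite dimension $s$. Choose a finite quotient $L$ of $M$ such that $V$ injects into $H_2(G,L)$. Lift $M\to L$ to a map $F_\bullet\to F'_\bullet$ of minimal free resolutions, and lift a basis of $V$ to a map $\Lambda^s\to F_2$. The composite $\Lambda^s\to F_2'$ is a split injection.

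For open $H$, the map $H_0(H,\Lambda^s)\to H_0(H,F'_1)$ therefore has a kernel of dimension at most $h_2(H,L)$. It factors through $H_0(H,F_1)$, so
\begin{equation*}
s[G:H]-h_2(H,L)\leq h_1(M)[G:H].
\end{equation*}
Since $\beta_2(L)\leq\beta_2(G)\dim L=0$, we get $s\leq h_1(M)$. Thus $H_2(G,M)$ is finite. It follows that some open $M'\subseteq M$ has $H_2(G,M')=0$, and then $\beta_2(M)\leq\beta_2(M/M')=0$.
\end{proof}

Together with Proposition \ref{Division}, this proves Theorem \ref{Ring}. By Shapiro's lemma, it also shows that finitely generated subgroups of $G$ are finitely presented.

\subsection{Toral subgroups}\label{Toral}
Call a subgroup $V$ \emph{toral} if it is finitely generated, is not free, and has $\chi(V)=0$.

\begin{lem}\label{Dich}
A toral subgroup is either an analytic group $\Z_p\rtimes\Z_p$, or contains a free pro-$p$ group of rank two.
\end{lem}

\begin{proof}
An open subgroup with $d$ generators has $d-1$ relations. If $d\geq3$ for some open subgroup, then $d-1<d^2/4$. By Zelmanov's theorem \cite{Zel}, a pro-$p$ group with minimal numbers $d$ and $r<d^2/4$ of generators and relations contains a nonabelian free pro-$p$ group. Otherwise the group has finite rank, so it is analytic \cite{DDMS}. Being torsion-free of dimension two, it is then of the form $\Z_p\rtimes\Z_p$.
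\end{proof}

A nonempty finite family $\cP$ of toral subgroups is \emph{reduced} if $\kk{X}$ is reduced, that is, if $\Delta$ is torsion-free. By Corollary \ref{Closure}, every toral subgroup lies in a member of a reduced family.

\begin{lem}\label{Maln}
Let $\cP$ be reduced. Then $H_2(G,\Delta)=0$, the map $\bigoplus_PH_2(P,k)\to H_2(G,k)$ is injective, and no nontrivial element of $G$ fixes two points of $X$.
\end{lem}

\begin{proof}
The first claim holds because $I^\dagger$ is torsion, and it implies the second. If $g\neq1$ fixes $x$ and $y$, then $x-y\in\Delta$ generates a quotient of the torsion module $\kk{G/\langle g\rangle}$, so $x=y$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{Key}
A reduced quotient $Q$ of $I^\dagger$ is a direct sum of modules $\kk{G/V}$ with $V$ toral.
\end{prop}

\begin{proof}
Since $Q^0$ is torsion-free, $H_2(G,Q^0)=0$, so $Q^0$ has a resolution as in \eqref{Res}. As $\beta_1(Q^0)\leq\beta_1(Q)=0$, Lemma \ref{Dagger} shows that $(Q^0)^\dagger$ is torsion, and hence that
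\begin{equation*}
H_1(G,Q^0\otimes Q^0)=\Hom((Q^0)^\dagger,Q^0)=0 .
\end{equation*}
The maps $1\otimes\eps$ and $\eps\otimes1$ give an exact sequence
\begin{equation*}
0\to Q^0\otimes Q^0\to Q\otimes Q\to Q\times_kQ\to0 .
\end{equation*}
View the surjection $\zeta\colon I^\dagger\to Q$ as a class in $H_2(G,Q)$. The class $(\zeta,\zeta)\in H_2(G,Q\times_kQ)$ then lifts to $H_2(G,Q\otimes Q)$. That is, there is a map $\tilde\zeta\colon I^\dagger\to Q\otimes Q$ with $(\eps\otimes\eps)\tilde\zeta=\eps\zeta$.

The kernel of $\zeta$ is finitely generated, and $\beta_0(\ker\zeta)\leq\beta_0(I^\dagger)+\beta_1(Q)=0$. By \eqref{Unique} it is killed by $\tilde\zeta$. So $\tilde\zeta$ induces a map $\delta$ as in Proposition \ref{Coalg}. Each resulting summand $\kk{G/V}$ is a quotient of $I^\dagger$, so $H_2(V,k)\neq0$ and $V$ is toral.
\end{proof}

\begin{prop}\label{Adm2}
If all toral subgroups of $G$ are analytic, then $G$ has an admissible family $\cP$. If there are no toral subgroups, one can take $\cP=\{1\}$.
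\end{prop}

\begin{proof}
If there are no toral subgroups, then $I^\dagger$ has no reduced quotient by Proposition \ref{Key}. So it has no nonzero acyclic quotient, and Corollary \ref{Crit} applies.

Otherwise, reduced families exist, and by Lemma \ref{Maln} they have at most $h_2(k)$ members. Choose one, $\cP$, with the largest number of members. The pair $(G,\cP)$ is thin, by Lemma \ref{Maln} and because $\beta_1(\Delta)\leq\beta_1(\kk{X})=0$. We claim that
\begin{equation}\label{ZV}
Z(\kk{G/V})=H_1(V,\Delta)=0\quad\text{for every toral }V.
\end{equation}
Corollary \ref{Closure} gives a surjection $X\sqcup G/V\to Y$ with $\kk{Y}$ reduced. The stabilizers in $Y$ are toral, so they are analytic of dimension two, and any two toral subgroups of one of them are open in it and meet nontrivially. By Lemma \ref{Maln}, the map $X\to Y$ is therefore injective, and by the choice of $\cP$ it is bijective. So $V$ fixes a point $x\in X$ and acts freely on the other points. Over $V$ we have $\kk{X}=kx\oplus\Delta$, and \eqref{ZV} follows from \eqref{Orbits}.

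Suppose that $E$ has a nonzero acyclic quotient $N$, and choose it with $h_0(N)$ minimal. Fix a surjection $\eps\colon N\to k$. Passing to the reduction, we may assume that $N$ is reduced. Note that $Z(N)\neq0$.

If $H_2(G,N)=0$, then Lemma \ref{Dagger} applies to $N$, and $Z(N)=\Hom(N^\dagger,\Delta)=0$ because $N^\dagger$ is torsion. This is a contradiction. So there is a nonzero map $I^\dagger\to N$. Its image $Q$ is torsion, hence not contained in $N^0$. Then $N/Q$ is an acyclic quotient of $E$ with smaller $h_0$, so $Q=N$. Now Proposition \ref{Key} and \eqref{ZV} give $Z(N)=0$, again a contradiction. We conclude by Corollary \ref{Crit}.
\end{proof}

\subsection{Examples}\label{Examples}
The following finitely generated pro-$p$ groups have dimension at most two and $\beta_2=0$.

(i) Infinite Demushkin groups, since their open subgroups have one relation.

(ii) Torsion-free groups with an open subgroup $H=N\rtimes\Z_p$, where $N$ is free. Here $H_1(N,k)$ is a finitely generated $\kk{t}$-module, and $H_2(N\rtimes p^n\Z_p,k)$ is the kernel of $t^{p^n}$ on it, which is bounded in $n$. The dimension is at most two by Serre's theorem on torsion-free overgroups of finite index.

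(iii) Fundamental groups of finite proper graphs of finitely generated free pro-$p$ groups with procyclic edge groups $G_e$. The Mayer--Vietoris sequence bounds the dimension and gives $\beta_2(G)\leq\sum_e\beta_1^{G_e}(k)=0$.

(iv) One-relator groups $G=F/\langle\!\langle w\rangle\!\rangle$ with $F$ free of rank $d$, such that $w\in N\setminus\Phi(N)$ for some $N\lhd F$ with $F/N$ torsion-free analytic. Indeed, $I$ is the cokernel of the map $\Lambda\to\Lambda^d$ given by the Fox derivatives of $w$. These derivatives do not all vanish in $\kk{F/N}$, since they embed $N/\Phi(N)$ in $\kk{F/N}^d$. Let $T$ be the quotient of $\Lambda$ by the left ideal generated by their images under $g\mapsto g^{-1}$. Then $T$ is torsion, as $\beta_0^G(T)$ is at most the rank of a proper quotient of $\kk{F/N}$. The kernel of $\Lambda\to\Lambda^d$ is identified with $\Hom(T,\Lambda)=0$. So $G$ has dimension at most two, $T=I^\dagger$, and $\beta_2(G)=\beta_1(I)=\beta_0(T)=0$.

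For one-relator groups as in (iv), the following lemma shows that condition (2) of Theorem \ref{Main} need only be tested on two-generated subgroups. This parallels the theorem of Louder and Wilton \cite{LW} on negative immersions.

\begin{lem}\label{TwoGen}
Let $G$ have dimension two, $\beta_2(G)=0$ and $h_2(k)=1$. Then every toral subgroup lies in a toral subgroup $P$ with $d(P)=2$ for which $H_2(P,k)\to H_2(G,k)$ is an isomorphism.
\end{lem}

\begin{proof}
Take $P$ in a reduced family. Lemma \ref{Maln} gives the isomorphism, and then $\chi(P)=0$ forces $d(P)=2$.
\end{proof}

\begin{prop}\label{Cup}
A group $G$ as in Corollary \ref{OneRel} is of type {\upshape(iv)} and has no toral subgroups.
\end{prop}

\begin{proof}
Take a minimal presentation $G=F/\langle\!\langle w\rangle\!\rangle$. The classes in $H^1(G,k)$ that lift to $\Z_p$ form a subspace of codimension at most one. So there are classes $\varphi,\psi$ with $\varphi\cup\psi\neq0$ such that $\varphi$ lifts to a surjection $G\to\Z_p$. Let $N$ be the kernel of the composite $F\to\Z_p$.

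Map $F$ to the unitriangular $3\times3$ matrices over $k$ with superdiagonal $(\varphi,\psi)$. The image of $N$ is elementary abelian, so $\Phi(N)$ is killed. If $w$ were in $\Phi(N)$, the map would factor through $G$, forcing $\varphi\cup\psi=0$. So $G$ is of type (iv).

If $G$ had a toral subgroup, then by Lemma \ref{TwoGen} its cup product would factor through the two-dimensional space $H^1(P,k)$. It would then have rank at most two.
\end{proof}

\section{Limit groups}

A \emph{centralizer extension} of $G_0$ is an amalgamated free pro-$p$ product $G=G_0\amalg_CA$, where $C$ is a self-centralized procyclic subgroup of $G_0$, and $A$ is free abelian of finite rank with $C$ as a direct factor. The amalgam is proper, and its pro-$p$ tree gives an exact sequence
\begin{equation}\label{Tree}
0\to\kk{G/C}\to\kk{G/G_0}\oplus\kk{G/A}\to k\to0
\end{equation}
(see \cite[Sections 2 and 3]{KZ}). A \emph{pro-$p$ limit group} is a finitely generated subgroup of a group obtained from a free pro-$p$ group of finite rank by finitely many centralizer extensions. We need the theorem of Snopce and Zalesskii \cite[Theorem C(1)]{SZ} that a pro-$p$ limit group with Euler characteristic zero is abelian. The purpose of this section is to prove the following.

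\begin{prop}\label{AdmLim}
An iterated centralizer extension of a free pro-$p$ group of finite rank has an admissible family of abelian subgroups, each trivial or non-procyclic.
\end{prop}

For a free group the family $\{1\}$ works, since $Z=0$. Arguing by induction, let $G=G_0\amalg_CA$, and let $\cP$ be such a family for $G_0$. We may assume that $1\neq C\neq A$. Let $X,\Delta,Z$ refer to $(G_0,\cP)$, and let $\Delta',E',Z'$ refer to $(G_0,\cP\cup\{C\})$. The module $T=\kk{G_0/C}$ is acyclic and fits into an exact sequence
\begin{equation}\label{DD}
0\to\Delta\to\Delta'\to T\to0 .
\end{equation}
So the pair $(G_0,\cP\cup\{C\})$ is thin.

\begin{lem}\label{AddC}
The functor $Z'$ vanishes on acyclic $G_0$-modules.
\end{lem}

\begin{proof}
By Corollary \ref{Closure}, the reduction of $T$ is $\kk{G_0/V}$, where $V\supseteq C$ is finitely generated with $\chi(V)=0$. Then $V$ is abelian, so $V=C$ and $T$ is reduced. As $T^0$ contains every proper submodule of $T$, the only acyclic quotients of $T$ are $0$ and $T$.

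Next, $C$ acts freely on $X$. Indeed, suppose that $1\neq c\in C$ fixes $x\in X$. The invariants of $c$ in $\Delta$ are $H_1(\langle c\rangle,\Delta)=Z(\kk{G_0/\langle c\rangle})$, which vanishes by admissibility. So $x$ is the only fixed point of $c$, and it is fixed by all of $C$. Then $C$ lies in a non-procyclic abelian group, which is impossible.

By \eqref{Orbits} it follows that $\kk{X}^C=0$. Therefore
\begin{equation*}
Z'(T)=H_1(C,\Delta')=(\Delta')^C=(T^0)^C=0,
\end{equation*}
where the last equality holds because $T^0$ is torsion-free.

For every $G_0$-module $N$, the sequence \eqref{DD} gives a natural exact sequence
\begin{equation*}
0\to Z(N)\to Z'(N)\to H_1(C,N)=\Hom(T,N).
\end{equation*}
Let $N$ be acyclic, and let $\eta\in Z'(N)$ have image $f\colon T\to N$. Both $f(T)$ and $N/f(T)$ are acyclic. The image of $\eta$ in $Z'(N/f(T))$ comes from $Z(N/f(T))=0$, so $\eta\in Z'(f(T))$. Since $f(T)$ is zero or isomorphic to $T$, we get $\eta=0$.
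\end{proof}

\begin{proof}[Proof of Proposition \ref{AdmLim}]
We show that $(G,\cP\cup\{A\})$ is admissible. Let $\Delta''$ and $Z''$ refer to this pair. The module $\Ind_{G_0}^G\Delta'$ is the kernel of
\begin{equation*}
\bigoplus_{P\in\cP}\kk{G/P}\oplus\kk{G/C}\to\kk{G/G_0},
\end{equation*}
so it maps naturally to $\Delta''$. By \eqref{Tree}, the kernel of $\kk{G/C}\to\kk{G/A}$ maps isomorphically onto the kernel of $\kk{G/G_0}\to k$. The snake lemma now gives $\Ind_{G_0}^G\Delta'\cong\Delta''$. So the pair is thin, and $Z''(M)=\Hom_{G_0}(E',M)$.

Let $b$, $D$ and $\tau$ refer to the tame group $G_0$. A projection $A\to C$ defines a retraction $G\to G_0$, and hence a homomorphism $\Lambda\to D$. Put $\sigma=\Tor_1^\Lambda(D,-)$. Then $\dim_D\sigma(M)\leq h_1(G,M)$ for every finitely presented $G$-module $M$. Inducing free resolutions shows that $\sigma(\Ind_{G_0}^GB)=\tau(B)$ for every finitely presented $G_0$-module $B$.

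If $L$ is a finite $G$-module, then $\Ind_C^{G_0}L$ is acyclic, so $\sigma(\Ind_C^GL)=0$. Tensoring \eqref{Tree} with $L$, we see that the natural map
\begin{equation}\label{Inj}
\tau(L)=\sigma(\Ind_{G_0}^GL)\to\sigma(L)\quad\text{is injective.}
\end{equation}

Let $M$ be a finitely presented $G$-module and $V\subseteq Z''(M)$ a finite subspace. Choose a finite quotient $L$ of $M$ such that $V$ injects into $Z''(L)$. Put $B=E'\otimes V$, and let $K$ be the kernel of the evaluation $B\to M\to L$. By Lemmas \ref{AddC} and \ref{Tri} and by \eqref{Rank},
\begin{equation}\label{Lower}
\dim V\leq h_0(G_0,E')\,\big(b(B)-b(K)\big).
\end{equation}
For an open subgroup $H$ of $G$, put $R=k[G/H]$ and consider the composite
\begin{equation*}
\tau(B\otimes R)\to\sigma(M\otimes R)\to\sigma(L\otimes R).
\end{equation*}
By \eqref{Inj} and \eqref{Rank}, its rank is $b(B\otimes R)-b(K\otimes R)$. Since $B$ is torsion, \eqref{TorDef} gives $b(B\otimes R)=[G:H]\,b(B)$, while Lemma \ref{Sub} gives $b(K\otimes R)\leq[G:H]\,b(K)$. Hence
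\begin{equation*}
[G:H]\big(b(B)-b(K)\big)\leq\dim_D\sigma(M\otimes R)\leq h_1(H,M).
\end{equation*}
With \eqref{Lower}, this yields $\dim Z''(M)\leq h_0(G_0,E')\,\beta_1^G(M)$.
\end{proof}

\section{Vanishing}\label{Van}

From now on $(G,\cP)$ is admissible. We show that the defect of a finitely presented module vanishes on an open submodule, and that its vanishing passes to inverse limits.

\begin{prop}\label{Hall}
Every finitely presented module $M$ has a nonnegative open submodule.
\end{prop}

\begin{proof}
Passing to an open submodule, we may assume that $Z(M)=0$ and that all open submodules of $M$ have the same defect. We show that $b(M)=0$.

By Proposition \ref{AdmTame}, the sequence \eqref{Rel} has the form
\begin{equation*}
0\to F\to B\oplus F'\to M\to0,
\end{equation*}
where $F=\Delta\otimes M$ and $F'$ are free and $B$ is nonnegative. The kernel of $H_0(G,F)\to H_0(G,F')$ has dimension at most $h_1(M)+h_0(B)$. Choose a projection $\psi$ of $F'$ onto a free summand $F''$ that maps the image of $H_0(G,F)$ isomorphically onto $H_0(G,F'')$. Extend $\psi$ by zero on $B$. Then $\psi|_F$ is surjective, and its kernel $F_1$ is a free summand of $F$ of finite rank. With $B_1=\ker\psi$ we get an exact sequence
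\begin{equation*}
0\to F_1\to B_1\to M\to0 .
\end{equation*}
Here $B_1$ is finitely generated and is the sum of $B$ and a free module, so it is nonnegative. Hence the connecting map $\tau(M)\to D\otimes_\Lambda F_1$ is injective.

Choose an open $M'\subseteq M$ such that $H_0(G,F_1)$ injects into $H_0(G,\Delta\otimes(M/M'))$. As $b(M')=b(M)$, there is a finitely generated $A\subseteq M'$ with $-\chi(A)=b(M)$. The module $N=M/A$ is nonnegative, so $\Delta\otimes N$ is free by Proposition \ref{AdmTame}(4). The map $F_1\to\Delta\otimes N$ is injective on $H_0$, hence is a split injection. So the composite
\begin{equation*}
\tau(M)\to D\otimes_\Lambda F_1\to D\otimes_\Lambda(\Delta\otimes N)
\end{equation*}
is injective. By naturality of the connecting map, applied to \eqref{Rel} for $N$, it factors through $\tau(N)=0$. Thus $b(M)=0$.
\end{proof}

The next statement takes the place of \cite[Proposition 7.3]{JS}.

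\begin{cor}\label{Filt}
A finitely presented module $M$ has a finite filtration in which at most $b(M)$ factors are equal to $k$ and all the others are nonnegative.
\end{cor}

\begin{proof}
We induct on $b(M)$, and may assume $b(M)>0$. Fix a nonnegative open submodule $M'$. Among the finitely generated $A\subseteq M$ with $-\chi(A)=b(M)$, choose one whose image in $M/M'$ has the least dimension. Then $M/A$ is nonnegative, and $A\not\subseteq M'$. Let $A'$ be a submodule of codimension one in $A$ that contains $A\cap M'$. By the choice of $A$ we have $b(A')<b(M)$, and the induction hypothesis applies to $A'$.
\end{proof}

\begin{prop}\label{Lim}
Let $A$ be a finitely generated submodule of the inverse limit of a sequence of nonnegative modules. Then $A$ is finitely presented and nonnegative.
\end{prop}

\begin{proof}
The images $A_j$ of $A$ are nonnegative, and $A=\varprojlim A_j$. Put $n=h_0(A)$. Since $Z(A_j)=0$, Lemma \ref{Syz} gives $\Omega_GA_j\cong\Lambda^{t_j}\oplus\bigoplus_P\Ind_P^G\Omega_PA_j$, with all summands finitely generated. Taking Euler characteristics,
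\begin{equation}\label{Bound}
t_j+\sum_P\rk\Omega_PA_j=h_0(A_j)-\chi(A_j)\leq n .
\end{equation}
Taking $h_0$ instead gives $t_j=h_1(G,A_j)-\sum_Ph_1(P,A_j)$. By \eqref{LES}, this is the dimension of the cokernel of $\bigoplus_PH_1(P,A_j)\to H_1(G,A_j)$. In the limit, the cokernel of $\bigoplus_PH_1(P,A)\to H_1(G,A)$ has dimension at most $n$.

Fix $P\in\cP$, and lift the maps $A_{j+1}\to A_j$ to the minimal free covers over $P$. The inverse limit of these covers is a minimal free cover of $A$, so $\Omega_PA=\varprojlim\Omega_PA_j$. By \eqref{Bound} and Lemma \ref{Noeth}(2), this module is finitely generated. So $H_1(P,A)$ is finite, and therefore $A$ is finitely presented.

By Proposition \ref{Hall}, $A$ has a nonnegative open submodule. For large $j$ it contains the kernel of $A\to A_j$. So $A$ is an extension of nonnegative modules.
\end{proof}

\section{Submultiplicativity}\label{Subm}

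We can now prove the inequality, first for modules.

\begin{theorem}\label{Mult}
Let $(G,\cP)$ be admissible, and let $M,N$ be finitely presented modules. Then every finitely generated submodule $A$ of $M\otimes N$ is finitely presented, and $b(A)\leq b(M)\,b(N)$.
\end{theorem}

\begin{proof}
Tensor the filtration of Corollary \ref{Filt} with $N$. At most $b(M)$ of the resulting factors are copies of $N$, and their finitely generated submodules are finitely presented with defect at most $b(N)$. Each other factor is $M_i\otimes N$ with $M_i$ nonnegative. It is the inverse limit of the nonnegative modules $M_i\otimes L$, where $L$ runs over finite quotients of $N$. By Proposition \ref{Lim}, its finitely generated submodules are finitely presented and nonnegative.

Intersect the filtration with $A$, and go down from the top. If one term is finitely generated, then the corresponding factor is finitely presented, so the next term is finitely generated. Thus all the factors are finitely presented, and Lemma \ref{Sub} gives the bound.
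\end{proof}

\begin{cor}\label{AdmHN}
If $(G,\cP)$ is admissible, then $G$ satisfies the Hanna Neumann conjecture.
\end{cor}

\begin{proof}
For a finitely generated subgroup $V$, the module $\kk{G/V}$ is finitely presented, so it has type $FP$. Moreover $b(\kk{G/V})=\bar\chi(V)$. This follows from \eqref{TorDef} if $V\neq1$, and both sides vanish if $V=1$.

Take $M=\kk{G/U}$ and $N=\kk{G/W}$. The orbits of $G$ on $G/U\times G/W$ are the spaces $G/(U\cap gWg^{-1})$ for $g\in U\backslash G/W$. So any finite set $\Sigma$ of double cosets gives a finitely generated submodule
\begin{equation*}
A=\bigoplus_{g\in\Sigma}\kk{G/(U\cap gWg^{-1})}\subseteq M\otimes N.
\end{equation*}
By Theorem \ref{Mult} it is finitely presented, so the intersections are finitely generated. Furthermore $\sum_{g\in\Sigma}\bar\chi(U\cap gWg^{-1})=b(A)\leq\bar\chi(U)\bar\chi(W)$.
\end{proof}

It remains to treat the finiteness of $S$.

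\begin{prop}\label{FinS}
If $(G,\{1\})$ is admissible, then $H_1(G,M\otimes N)$ is finite for all finitely presented $M,N$. In particular, the sets $S$ are finite.
\end{prop}

\begin{proof}
Here $Z=H_2(G,-)$, so nonnegative modules have resolutions as in \eqref{Res}. Choose nonnegative open submodules $M'\subseteq M$ and $N'\subseteq N$. Choose also an open $N''\subseteq N'$ such that $H_1(G,N')$ injects into $H_1(G,N'/N'')$. The quotient of $M\otimes N$ by $M'\otimes N''$ is filtered by copies of $N$ and $M'$. So it suffices to show that $H_1(G,M'\otimes N'')=\Hom((M')^\dagger,N'')$ vanishes.

Let $Y\subseteq N''$ be the image of a map from $(M')^\dagger$, and let $\alpha$ be the $s\times r$ matrix defining $(M')^\dagger$. Since $Y$ is nonnegative, the kernel of $\Lambda^r\to Y$ is free of rank $r-\chi(Y)$. It contains the rows of $\alpha$. If $\chi(Y)>0$, then $\alpha$ factors through a free module of rank less than $r$. Hence so does the first map in the resolution of $M'$, which contradicts $\tau(M')=0$.

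So $\chi(Y)=0$. By Lemma \ref{Sub}, $N'/Y$ is nonnegative, and thus $H_2(G,N'/Y)=0$. Therefore $H_1(G,Y)$ injects into $H_1(G,N')$, and then into $H_1(G,N'/N'')$. This composite is zero, so $Y$ is free. As $\chi(Y)=0$, we get $Y=0$.

For $M=\kk{G/U}$ and $N=\kk{G/W}$, Shapiro's lemma and \eqref{Orbits} give $h_1(M\otimes N)=\sum_{g\in U\backslash G/W}d(U\cap gWg^{-1})$. Hence $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{OneRel}]
Finite presentability of subgroups was proved in Section \ref{Tameness}. Assume (2). By Lemma \ref{Dich}, all toral subgroups have the form $\Z_p\rtimes\Z_p$. Proposition \ref{Adm2} and Corollary \ref{AdmHN} give (1). If $G$ has no subgroup of this form, then $(G,\{1\})$ is admissible, and Proposition \ref{FinS} applies.

Conversely, suppose that $U$ is finitely generated and nonsolvable with $\chi(U)=0$. Then $U$ is toral, and by Lemma \ref{Dich} it contains a free subgroup $W$ of rank two. Now $\bar\chi(U\cap W)=1>0=\bar\chi(U)\bar\chi(W)$, so (1) fails.

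Corollary \ref{OneRel} follows from Theorem \ref{Main} and Proposition \ref{Cup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limit}]
By Proposition \ref{AdmLim} and Corollary \ref{AdmHN}, iterated centralizer extensions $G$ of free pro-$p$ groups satisfy the conjecture. It passes to every subgroup $G'\leq G$, because $U\backslash G'/W$ is a subset of $U\backslash G/W$ when $U,W\leq G'$.
\end{proof}

\end{document}
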